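\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[top=29mm,bottom=29mm,left=30mm,right=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\ov{\overline}
\def\un{\underline}
\def\rd{\mathrm{d}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cR{\mathcal{R}}
\def\re{\operatorname{Re}}
\def\dH{d_{\mathrm H}}
\def\dP{d_{\mathrm P}}
\DeclareMathOperator\dimh{dim_H}
\DeclareMathOperator\dimp{dim_P}

\begin{document}
\title[Uniform dimensions of inverse images]{Uniform Hausdorff and packing dimension results for the inverse images of L\'evy processes with continuous local times}
\author{Claude}
\date{Autonomous unpublished manuscript}

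\begin{abstract}
For every real-valued L\'evy process with jointly continuous local times, we compute the Hausdorff and packing dimensions of the inverse images of all sets of levels with positive local time, outside a single null event. No symmetry or scaling is assumed. We deduce that the uniform formula of Kaufman and of Song, Xiao and Yang, with exponent $1<\al\le2$, holds for a L\'evy process if and only if the process is recurrent and its lower and upper indices equal $\al$. In that case the conjectured packing dimension formula holds too. For symmetric recurrent processes, continuity of the local times is also necessary for our result.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{X_t,t\ge0,\PP^x\}$ be a real-valued L\'evy process with characteristic exponent $\Psi$, so that $\EE e^{i\xi X_t}=e^{-t\Psi(\xi)}$, where $\PP=\PP^0$. By translation invariance it is enough to state results under $\PP$. The lower and upper indices of Blumenthal and Getoor \cite{BG} are
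\[
\un\al=\liminf_{|\xi|\to\infty}\frac{\log\re\Psi(\xi)}{\log|\xi|},\qquad
\ov\al=\limsup_{|\xi|\to\infty}\frac{\log|\Psi(\xi)|}{\log|\xi|}.
\]
We study the Hausdorff and packing dimensions of $X^{-1}(F)=\{t\ge0:X_t\in F\}$. See \cite{Bertoin} for background on L\'evy processes and \cite{Fal} for the two dimensions.

For a fixed Borel set $F$, the Hausdorff dimension of $X^{-1}(F)$ was found by Hawkes \cite{Hawkes} for stable processes. Khoshnevisan and Xiao \cite[Cor.~3.2]{KX} gave an energy formula for its essential supremum when $X$ has positive transition densities. A uniform result, in which the null event does not depend on $F$, was proved by Kaufman \cite{Kaufman} for Brownian motion. Song, Xiao and Yang \cite{SXY} extended it to strictly $\al$-stable processes with $1<\al\le2$:
\begin{equation}\label{eq:H}
\PP\Big(\dimh X^{-1}(F)=1-\frac1\al+\frac{\dimh F}\al\ \text{ for all nonempty Borel }F\subset\RR\Big)=1.
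\end{equation}
They asked about more general processes, and conjectured that
\begin{equation}\label{eq:P}
\PP\Big(\dimp X^{-1}(F)=1-\frac1\al+\frac{\dimp F}\al\ \text{ for all nonempty Borel }F\subset\RR\Big)=1.
\end{equation}
The strongest subsequent result known to us is due to Park, Xiao and Yang \cite{PXY}. They proved \eqref{eq:H} for symmetric unimodal pure jump processes whose exponent satisfies weak lower and upper scaling conditions with the same index $\al\in(1,2)$. They also proved the upper bound in \eqref{eq:P}, with equality when $\dimp F=\dimh F$. In \cite[Rem.~1.6]{PXY} they note that this restriction on $F$ can be removed for Brownian motion, leave its removal open for processes with jumps, and ask what happens when the two indices differ.

We answer these questions by measuring $F$ with the capacities of the process. We say that $X$ \emph{has local times} if it is not compound Poisson and $0$ is regular for itself. The local times are denoted by $L^x_t$. For such a process, $q>0$ and an arbitrary $A\subset\RR$, define the $q$-capacity
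\[
C_q(A)=\sup_{S\subset A\text{ finite}}\ q\int_\RR\EE^x\big[e^{-qT_S}\big]\,\rd x,\qquad T_S=\inf\{t\ge0:X_t\in S\}.
\]
Let $\dH(F)$ be the infimum of all $\ga>0$ such that, for every $Q\ge1$, there are countably many sets $A_i$ and numbers $q_i\ge Q$ with
\[
F\subset\bigcup_iA_i\qquad\text{and}\qquad\sum_iq_i^{-\ga}C_{q_i}(A_i)\le1/Q.
\]
Further, let
\[
\ov d(A)=\limsup_{q\to\infty}\frac{\log^+C_q(A)}{\log q},\qquad
\dP(F)=\inf\Big\{\sup_j\ov d(F_j):\ F\subset\bigcup_{j\ge1}F_j,\ F_j\text{ bounded}\Big\}.
\]
The set functions $\dH$ and $\dP$ are deterministic, monotone and countably stable. All dimensions of the empty set are $0$.

\begin{theorem}\label{thm:main}
Let $X$ be a real-valued L\'evy process with jointly continuous local times, and let $\cR=\{x:L^x_\infty>0\}$. Almost surely, for every set $F\subset\RR$,
\begin{equation}\label{eq:main}
\dimh X^{-1}(F)\le\dH(F),\qquad\dimp X^{-1}(F)\le\dP(F),
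\end{equation}
with equality in both whenever $F\subset\cR$. If $X$ is recurrent, then $\cR=\RR$ a.s.
\end{theorem}

Some restriction on $F$ is needed for transient processes: Brownian motion with positive drift visits its overall minimum only once. If $X$ is recurrent and has positive transition densities, applying Theorem \ref{thm:main} to one set at a time identifies $\dH(F)$ with the expression in \cite[Cor.~3.2]{KX}. Thus, when the local times are continuous, that formula holds for all Borel sets simultaneously.

The next theorem determines all L\'evy processes that satisfy \eqref{eq:H}. In particular it proves \eqref{eq:P} for strictly stable processes with $1<\al\le2$.

\begin{theorem}\label{thm:iff}
Let $X$ be any real-valued L\'evy process.
\begin{itemize}
\item[(i)] If $\un\al>1$, then $X$ has jointly continuous local times, and a.s., for every nonempty $F\subset\cR$ and for both $\dim=\dimh$ and $\dim=\dimp$,
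\[
1-\frac{1-\dim F}{\un\al}\le\dim X^{-1}(F)\le1-\frac{1-\dim F}{\ov\al}.
\]
\item[(ii)] Let $1<\al\le2$. Then \eqref{eq:H} holds if and only if $X$ is recurrent and $\un\al=\ov\al=\al$. In that case \eqref{eq:P} also holds.
\end{itemize}
\end{theorem}

For symmetric recurrent processes, the hypothesis of Theorem \ref{thm:main} is optimal. This is a short consequence of a stochastic domination theorem of Lupu \cite{Lupu} and Zhai \cite{Zhai}.

\begin{theorem}\label{thm:sharp}
Let $X$ be symmetric and recurrent, with local times that have no jointly continuous version. Then a.s.\ there is a Borel set $F$ with $X^{-1}(F)=\emptyset$ and $\dP(F)=1$.
\end{theorem}

As in \cite{SXY}, each bound in Theorem \ref{thm:main} rests on a covering principle. Without scaling, however, intervals of levels cannot serve as building blocks, and we need estimates for all sets of levels at once. To get them, we replace a capacitary measure by a Poisson sample and pay for its dependence on the path by a change of measure. These two devices are borrowed from Maurey's empirical method \cite{Pisier} and from PAC-Bayesian inequalities \cite{Catoni}. The lower bound also uses an exponential supermartingale of Donsker--Varadhan type \cite{DV}. The resulting errors are summable over scales by Barlow's necessary condition for continuity \cite{Barlow}.

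Throughout, $|A|$ is the Lebesgue measure of a set and $|\mu|$ is the mass of a measure. Dyadic intervals are half-open and have length at most $1$. The letters $T$ and $K$ denote positive integers, and $c,C$ denote positive constants that may depend on $X$.

\section{Proof of the upper bound}

We first collect some facts about a process with local times; see \cite[Ch.~II and V]{Bertoin}. The $q$-resolvent has a positive, bounded and continuous density $u^q$, which decreases in $q$ and has integral $1/q$. Write $G(q)=u^q(0)$ and $U^q\mu(x)=\int u^q(y-x)\mu(\rd y)$. Then
\begin{equation}\label{eq:basic}
\begin{gathered}
\EE^x\int_0^\infty e^{-qt}\rd L^y_t=u^q(y-x),\qquad \EE^xe^{-qT_y}=\frac{u^q(y-x)}{G(q)},\\
u^q(y)+u^q(-y)=\frac1\pi\int\cos(y\xi)\re\frac1{q+\Psi(\xi)}\,\rd\xi .
\end{gathered}
\end{equation}
The strong Markov property gives $u^q(a+b)\ge u^q(a)u^q(b)/G(q)$. With $\Psi^*(R)=\sup_{|\xi|\le R}|\Psi(\xi)|$, the Fourier formula gives
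\begin{equation}\label{eq:Glow}
G(q)\ge\frac R{4\pi q}\quad\text{whenever }\Psi^*(R)\le q.
\end{equation}
Since $|\Psi(\xi)|\le C(1+\xi^2)$, it follows that $G(q)\ge cq^{-1/2}$ for $q\ge1$.

For a finite set $S$, put $\chi^q_S(x)=\EE^xe^{-qT_S}$. There is a measure $\mu$ on $S$, called the \emph{$q$-capacitary measure}, with $U^q\mu=\chi^q_S\le1$ and $|\mu|=C_q(S)$; this is \cite[Thm.~II.7]{Bertoin} for the dual process.

\begin{lemma}\label{lem:cap}
\begin{itemize}
\item[(a)] If $\mu$ is a measure on a finite set $S$ and $U^q\mu\le1$ on $S$, then $|\mu|\le C_q(S)$.
\item[(b)] $C_q(A)$ is nondecreasing in $q$ and in $A$, and countably subadditive in $A$. If $A\ne\emptyset$, then $C_q(A)\ge1/G(q)$.
\item[(c)] If $A$ is bounded, there is a finite $S\subset A$ with $\chi_S^q\ge1/2$ on $\ov A$. Moreover, for $q\ge1$ we have $q|\ov A|/2\le C_q(A)\le qC_1(A)<\infty$. In particular $\dH\le1$ and $\dP\le1$.
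\end{itemize}
\end{lemma}

\begin{proof}
For (a), integrate the inequality $U^q\mu(x)=\EE^x[e^{-qT_S}U^q\mu(X_{T_S})]\le\chi^q_S(x)$ in $x$. Applying (a) at $q'>q$ to the $q$-capacitary measure gives monotonicity in $q$. The rest of (b) follows from the definition and \eqref{eq:basic}. For (c), note that $\EE^xe^{-qT_y}\to1$ as $y-x\to0$, so any sufficiently dense $S$ works. By the strong Markov property, $\chi^q_{S'}\le2\chi^q_S$ for every finite $S'\subset A$, so $C_q(A)<\infty$. The remaining bounds follow from the definition.
\end{proof}

Let $\phi^2(y)=2u^1(0)-u^1(y)-u^1(-y)$ and
\[
H(\ep)=\log\frac{2}{|\{y\in[-1,1]:\phi(y)\le\ep\}|}.
\]
The theorem of Barlow and Hawkes \cite{BH} (sufficiency) and Barlow \cite{Barlow} (necessity), in its entropy form, states that the local times have a jointly continuous version if and only if
\begin{equation}\label{eq:entropy}
\int_0^1\sqrt{H(\ep)}\,\rd\ep<\infty.
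\end{equation}
We assume joint continuity from here to the end of Section 3.

\begin{lemma}\label{lem:G}
For $q\ge1$ let $V_q=\{y\in[-1,1]:\phi^2(y)\le G(q)/2\}$. This set is symmetric, and $u^q\ge G(q)/2$ on it. Moreover,
\begin{equation}\label{eq:Gbounds}
G(q)\log\frac2{|V_q|}\le C,\qquad G(q)\log q\le C,
\end{equation}
and $\sum_k\big(\rho^kG(e^{\rho^k})\big)^{1/2}<\infty$ for every $\rho>1$.
\end{lemma}

\begin{proof}
By the strong Markov property at $T_y$,
\begin{equation}\label{eq:sigma}
\sigma_q^2(y):=\EE\int_0^{T_y}e^{-qt}\rd L^0_t=G(q)-\frac{u^q(y)u^q(-y)}{G(q)}.
\end{equation}
This decreases in $q$. Also $\phi^2/2\le\sigma_1^2\le\phi^2$, because $1-ab\le2-a-b\le2(1-ab)$ for $a,b\in[0,1]$. So on $V_q$ we have $u^q(y)u^q(-y)\ge G(q)^2/2$, and hence $u^q(y)\ge G(q)/2$. Integrating gives $|V_q|\le2/(qG(q))\le Cq^{-1/2}$, that is,
\begin{equation}\label{eq:Hlow}
H\big(\sqrt{G(q)/2}\big)=\log\frac2{|V_q|}\ge\frac12\log q-C.
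\end{equation}
Since $H$ is nonincreasing, \eqref{eq:entropy} implies that $\ep^2H(\ep)$ is bounded on bounded intervals. This proves \eqref{eq:Gbounds}.

Finally, let $\ep_k=(G(e^{\rho^k})/2)^{1/2}$, which decreases to $0$. Bounding a geometric sum by a multiple of its last term and using \eqref{eq:Hlow}, we get
\[
\sum_{k\ge1}\ep_k\rho^{k/2}=\int_0^{\ep_1}\sum_{k:\,\ep_k>\ep}\rho^{k/2}\,\rd\ep\le C_\rho\int_0^{\ep_1}\sqrt{H(\ep)+C}\,\rd\ep<\infty.\qedhere
\]
\end{proof}

For a bounded measurable $g\ge0$ on $[-K,K]$, let $\pi_g$ be the law of the Poisson point process $S\subset[-K,K]$ with intensity $g(y)\rd y$. Write $\pi$ for the case $g\equiv1$. The next lemma is deterministic, so we may apply it with a function $g$ that depends on the path of $X$.

\begin{lemma}\label{lem:change}
Suppose that $\int e^{Z}\rd\pi\le e^R$, that $g\le B$ with $B\ge1$, and that $Z$ is $\pi_g$-integrable. Then
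\[
\int Z\,\rd\pi_g\le R+2K+(\log B)\int g .
\]
\end{lemma}

\begin{proof}
The density $\Phi(S)=e^{2K-\int g}\prod_{y\in S}g(y)$ of $\pi_g$ with respect to $\pi$ is at most $e^{2K}B^{\#S}$. By Jensen's inequality, $\int(Z-\log\Phi)\rd\pi_g\le\log\int e^Z\rd\pi$.
\end{proof}

Let $N_n(A)$ be the number of dyadic intervals $I\subset[0,T)$ of length $2^{-n}$ with $X(I)\cap A\ne\emptyset$. Here is our first covering principle. The successive entrance times in its proof follow \cite[Lem.~2.2]{SXY}.

\begin{lemma}\label{lem:upper}
Fix $T$ and $K$. Almost surely there is $D<\infty$ such that, for all large $n$ and all $A\subset[-K+1,K-1]$,
\[
N_n(A)\le D\,C_{2^n}(A).
\]
\end{lemma}

\begin{proof}
Write $q=2^n$, $G=G(q)$ and $V=V_q$. For a finite set $S$, put
\[
\la^S_t=\frac1{4G}\sum_{y\in S}L^y_t,\qquad r_S(x)=\EE^x\big[1-\exp(-\la^S_{5/q})\big],\qquad B_S=\{x:r_S(x)>1/100\}.
\]
The function $r_S(x)$ is continuous in $x$ and in the points of $S$.

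\emph{Step 1: a fixed sample.} Let $\tau_1$ be the entrance time of $X$ into $B_S$, and let $\tau_{j+1}$ be the first entrance time from $\tau_j+5/q$ on. Let $J=\#\{j:\tau_j<T\}$. Each interval $[\tau_j,\tau_j+5/q)$ meets at most six dyadic intervals of length $1/q$, so $N_n(B_S)\le6J$. By right continuity, $r_S(X_{\tau_j})\ge1/100$. Hence, on $\{\tau_j<T\}$,
\[
\EE\big[\exp\big(\tfrac1{100}-(\la^S_{\tau_j+5/q}-\la^S_{\tau_j})\big)\,\big|\,\mathcal F_{\tau_j}\big]\le0.99\,e^{0.01}\le1.
\]
It follows that $Z_n(S)=N_n(B_S)/600-\la^S_{T+5}$ satisfies $\EE e^{Z_n(S)}\le1$. Since $B_S$ is open, $N_n(B_S)$ is determined by rational times, so $Z_n$ is jointly measurable. By Fubini's theorem, Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:event1}
\int e^{Z_n}\rd\pi\le e^n\quad\text{for all large }n.
\end{equation}

\emph{Step 2: sampling an arbitrary set.} Let $A\ne\emptyset$. Choose a finite $S_0\subset A$ as in Lemma \ref{lem:cap}(c), and let $\mu$ be its $q$-capacitary measure. Let $f$ be the density of the convolution of $\mu$ with the uniform law on $V$; it vanishes outside $[-K,K]$. Since $V$ is symmetric and $u^q\ge G/2$ on $V$,
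\[
f\le\frac{2U^q\mu}{G|V|}\le\frac2{G|V|},\qquad \tfrac12U^q\mu\le U^qf\le1.
\]
For the lower bound on $U^qf$ we used $u^q(a+b)\ge u^q(a)u^q(b)/G$. In particular $U^qf\ge1/4$ on $A$.

Put $g=Gf$ and fix $x\in A$. Take $S$ with law $\pi_g$, an independent copy of the process started at $x$, and an independent exponential time $\mathbf e$ of rate $q$. For this copy, $Y=4\la^S_{\mathbf e}$ has mean $U^qf(x)$. By Kac's moment formula, its second moment is
\[
2\int u^q(y-x)f(y)U^qf(y)\,\rd y+\frac1G\int f(y)\,2u^q(y-x)G\,\rd y\le4U^qf(x).
\]
As $1-e^{-a}\ge a-a^2/2$, the mean of $1-e^{-Y/4}$ is at least $U^qf(x)/8\ge1/32$. Since $\mathbf e>5/q$ with probability $e^{-5}$,
\[
\int r_S(x)\,\pi_g(\rd S)\ge\frac1{32}-e^{-5}\ge\frac1{50}.
\]
Therefore $\pi_g(x\in B_S)\ge1/100$ for every $x\in A$.

\emph{Step 3: conclusion.} Fix a path satisfying \eqref{eq:event1}, and let $\Lambda=\sup_xL^x_{T+5}<\infty$. Step 2 gives $\int N_n(B_S)\pi_g(\rd S)\ge N_n(A)/100$. Also $\int\la^S_{T+5}\pi_g(\rd S)\le\Lambda|\mu|/4$. By Lemma \ref{lem:change},
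\[
\frac{N_n(A)}{60000}\le\frac{\Lambda|\mu|}4+n+2K+G|\mu|\log\frac2{|V|}.
\]
By \eqref{eq:Gbounds}, the last term is at most $C|\mu|$, and $n\le C/G\le C|\mu|$. Since $|\mu|\le C_q(A)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: upper bound]
We work on the event where Lemma \ref{lem:upper} holds for all $T$ and $K$. By countable stability we may assume that $F$ is bounded and consider only $X^{-1}(F)\cap[0,T)$.

Let $\ga>\dH(F)$. For large $Q$, take $A_i\subset F$ and $q_i\ge Q$ as in the definition of $\dH$, and put $n_i=\lfloor\log_2q_i\rfloor$. Then $X^{-1}(F)\cap[0,T)$ is covered by $N_{n_i}(A_i)$ intervals of length $2^{-n_i}$, $i\ge1$, and
\[
\sum_iN_{n_i}(A_i)2^{-n_i\ga}\le2^\ga D\sum_iq_i^{-\ga}C_{q_i}(A_i)\le2^\ga D/Q.
\]
This proves the first inequality in \eqref{eq:main}. Lemma \ref{lem:upper} also shows that, for bounded $A$, the upper box dimension of $X^{-1}(A)\cap[0,T)$ is at most $\ov d(A)$. This gives the second inequality.
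\end{proof}

\section{Proof of the lower bound}

Write $L^x(E)$ for the mass that $\rd L^x_t$ gives to a set of times $E$. Almost surely, for all $x$ at once, this measure is carried by $X^{-1}(\{x\})$. Indeed, if $x\notin\ov{X([a,b])}$, then $L^x_b=L^x_a$ by the occupation formula and continuity. So the support of $\rd L^x_t$ lies in $\{t:X_t=x\text{ or }X_{t-}=x\}$. The jump times are countable, and the measure has no atoms.

Fix $\rho>1$ and $T$, and set
\[
q_k=e^{\rho^k},\qquad G_k=G(q_k),\qquad p_k=q_ku^{q_k},\qquad\be_k=\sqrt{\rho^kG_k}+k^{-2}.
\]
Lemma \ref{lem:G} gives $\sum\be_k<\infty$ and $G_k\le C\rho^{-k}$. The $p_k$ are probability densities converging weakly to $\de_0$. The resolvent equation gives
\begin{equation}\label{eq:resolvent}
p_k*p_{k+1}\le(1-q_k/q_{k+1})^{-1}p_k .
\end{equation}

For a finite family $\cI$ of disjoint dyadic intervals in $[0,T)$, define
\[
\ell_\cI(x)=L^x\Big(\bigcup\cI\Big),\qquad w(\cI)=\sum_{I\in\cI}\log\frac e{|I|}\ \ge\#\cI.
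\]
The function $\ell_\cI$ is continuous, is bounded by $\Lambda:=\sup_xL^x_T$, and has integral $|\bigcup\cI|$. We have the weak-type bound
\begin{equation}\label{eq:weak}
C_{q_k}\big(\{p_k*\ell_\cI>k^{-2}\}\big)\le k^2q_k\Big|\bigcup\cI\Big|.
\end{equation}
To see this, let $\mu$ be the $q_k$-capacitary measure of a finite subset of the set in question. Then $k^{-2}|\mu|\le\int p_k*\ell_\cI\,\rd\mu=q_k\int\ell_\cI\,U^{q_k}\mu\le q_k|\bigcup\cI|$.

The key estimate compares two consecutive smoothings of $\ell_\cI$.

\begin{lemma}\label{lem:lower}
Let $D=3\Lambda+\rho+2$ and
\[
A_k(\cI)=\{x:\ p_{k+1}*\ell_\cI(x)>p_k*\ell_\cI(x)+D\be_k\}.
\]
Almost surely there is $k_0$ such that, for all $k\ge k_0$ and all $\cI$,
\[
C_{q_k}(A_k(\cI))\le k^{-2}w(\cI)^\rho .
\]
\end{lemma}

\begin{proof}
Write $q=q_k$, $G=G_k$, $\be=\be_k$, $\ell=\ell_\cI$ and $w=w(\cI)$. We take $k$ so large that $G\le1$, $\be\le1$ and $q_k/q_{k+1}\le\be/2$.

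\emph{Step 1: a fixed sample.} For a finite set $S$, put
\[
\psi_S(x)=\frac\be G\sum_{y\in S}u^q(y-x),\qquad a_t=\frac\be G\sum_{y\in S}L^y_t,\qquad
b_t=\int_0^t\frac{\rd a_s-q\psi_S(X_s)\,\rd s}{1+\psi_S(X_s)}.
\]
By \eqref{eq:basic}, $e^{-qt}\psi_S(X_t)+\int_0^te^{-qs}\rd a_s$ is a martingale. Hence
\[
M_t=\psi_S(X_t)+a_t-q\int_0^t\psi_S(X_s)\,\rd s
\]
is a local martingale. Since $b$ is continuous and of finite variation, integration by parts gives
\[
\rd\big[(1+\psi_S(X_t))e^{b_t}\big]=e^{b_t}\rd M_t.
\]
So $(1+\psi_S(X_t))e^{b_t}$ is a positive supermartingale, and $\EE^xe^{b_t}\le1+\sup\psi_S\le1+\#S$ for all $x$ and $t$. Applying the Markov property to the intervals of $\cI$ in turn, we get
\[
\EE\exp\Big(\int_{\bigcup\cI}\rd b_t\Big)\le(1+\#S)^{w}.
\]
Because $\rd L^y$ is carried by $\{X=y\}$, the occupation formula yields
\[
\int_{\bigcup\cI}\rd b_t\ \ge\ W(S):=\frac\be G\sum_{y\in S}\Big(\frac{\ell(y)}{1+\psi_S(y)}-p_k*\ell(y)\Big).
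\]
Thus $Z_{k,\cI}(S)=W(S)-w\log(1+\#S)-2w$ satisfies $\EE e^{Z_{k,\cI}(S)}\le e^{-2w}$. Moreover,
\[
\sum_\cI e^{-2w(\cI)}\le\prod_I(1+|I|^2)\le e^{2T},
\]
where the product is over all dyadic intervals in $[0,T)$. By Fubini's theorem, Markov's inequality and the Borel--Cantelli lemma, almost surely, for every $K$,
\begin{equation}\label{eq:event2}
\int e^{Z_{k,\cI}}\rd\pi\le e^k\quad\text{for all large $k$ and all }\cI.
\end{equation}
Fix such a path, and choose $K$ with $X([0,T])\subset[-K,K]$. Then $\ell$ vanishes outside $[-K,K]$.

\emph{Step 2: sampling the exceptional set.} Let $\mu$ be the $q$-capacitary measure of a nonempty finite subset of $A_k(\cI)$, and let $m=|\mu|$. By Lemma \ref{lem:cap}(b), $Gm\ge1$. Define
\[
f(y)=\int p_{k+1}(x-y)\mu(\rd x)=q_{k+1}U^{q_{k+1}}\mu(y).
\]
Then $f\le q_{k+1}$ and $\int f=m$. Also $U^qf\le1$, since $f$ is a mixture of translates of $\mu$. Put $g=Gf\mathbf 1_{[-K,K]}$.

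Adding a point $y$ to $S$ increases $\psi_S(y)$ by $\be$. The $\pi_g$-mean of $\psi_S(y)$ is at most $\be U^qf(y)\le\be$. So Mecke's formula and Jensen's inequality give
\[
\int\sum_{y\in S}\frac{\ell(y)}{1+\psi_S(y)}\,\pi_g(\rd S)\ge\frac G{1+2\be}\int f\ell\ge G(1-2\be)\int p_{k+1}*\ell\,\rd\mu.
\]
By \eqref{eq:resolvent},
\[
\int\sum_{y\in S}p_k*\ell(y)\,\pi_g(\rd S)\le G\int p_{k+1}*p_k*\ell\,\rd\mu\le G(1+\be)\int p_k*\ell\,\rd\mu.
\]
Since $\ell\le\Lambda$ and $\mu$ is carried by $A_k(\cI)$, these two bounds give
\[
\int W\rd\pi_g\ge\be^2(D-3\Lambda)m=(\rho+2)\be^2m.
\]
By Jensen's inequality, the $\pi_g$-mean of $\log(1+\#S)$ is at most $\log(1+Gm)$. Lemma \ref{lem:change} with $B=q_{k+1}$ and \eqref{eq:event2} now give
\[
(\rho+2)\be^2m\le w\big(2+\log(1+Gm)\big)+k+2K+\rho^{k+1}Gm .
\]
For large $k$ we have $k+2K\le\rho^k\le\rho^kGm$. As $\rho^kG\le\be^2$, the last three terms sum to at most $(\rho+1)\be^2m$. Therefore
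\[
k^{-4}m\le\be^2m\le w\big(2+\log(1+Gm)\big)\le C_\rho\,w\,(Gm)^{1-1/\rho}.
\]
This says that $m\le(C_\rho k^4)^\rho G^{\rho-1}w^\rho$. Since $G\le C\rho^{-k}$, the factor in front of $w^\rho$ is at most $k^{-2}$ for large $k$. None of the thresholds on $k$ depends on $\cI$ or $\mu$. Taking the supremum over finite subsets proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: lower bound]
We work on the event where Lemma \ref{lem:lower} holds for all $T$ and for a sequence of values $\rho\downarrow1$. By countable stability we may assume that $F\subset\{x:L^x_T>\eta\}$ for some $T$ and some $\eta>0$. Put
\[
\eta_N=(D+1)\sum_{k\ge N}\be_k,
\]
so that $\eta_N\to0$. Below we always take $N\ge\max(k_0,2)$.

\emph{Hausdorff dimension.} Since $\dH\le1$, we may suppose that $\dimh X^{-1}(F)<\ga<1$. Take $N$ with $\eta_N<\eta$. Cover $X^{-1}(F)\cap[0,T)$ by a countable family $\cI$ of disjoint dyadic intervals in $[0,T)$, of lengths at most $1/q_N$, with $\sum_{I\in\cI}|I|^\ga\le1$. For $k>N$, let
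\[
\cJ_k=\{I\in\cI:1/q_k<|I|\le1/q_{k-1}\},\qquad\cI_k=\cJ_{N+1}\cup\dots\cup\cJ_k.
\]
Then $w(\cI_k)\le q_k^\ga(1+\log q_k)$ and $|\bigcup\cJ_k|\le q_{k-1}^{\ga-1}=q_k^{(\ga-1)/\rho}$. Define
\[
B_k=A_k(\cI_k)\cup\{p_k*\ell_{\cJ_k}>k^{-2}\}.
\]
By Lemma \ref{lem:lower} and \eqref{eq:weak},
\begin{equation}\label{eq:Bk}
C_{q_k}(B_k)\le q_k^{\rho\ga}(1+\log q_k)^\rho+k^2q_k^{1-(1-\ga)/\rho}.
\end{equation}

We claim that $F\subset\bigcup_{k>N}B_k$. Let $x$ lie outside this union, and put $z_k=p_k*\ell_{\cI_k}(x)$. Then $z_{N+1}\le\be_{N+1}$, and
\[
z_{k+1}=p_{k+1}*\ell_{\cI_k}(x)+p_{k+1}*\ell_{\cJ_{k+1}}(x)\le z_k+D\be_k+\be_{k+1}.
\]
So $z_k\le\eta_N$ for all $k>N$. For each fixed $j$, continuity of $\ell_{\cI_j}$ gives
\[
\ell_{\cI_j}(x)=\lim_{k\to\infty}p_k*\ell_{\cI_j}(x)\le\eta_N.
\]
Hence $L^x(\bigcup\cI)\le\eta_N<\eta$. But every $x\in F$ satisfies $L^x(\bigcup\cI)=L^x_T>\eta$. This proves the claim.

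As $N$ can be taken arbitrarily large, \eqref{eq:Bk} shows that
\[
\dH(F)\le\max\{\rho\ga,\ 1-(1-\ga)/\rho\}.
\]
Now let $\rho\downarrow1$ and $\ga\downarrow\dimh X^{-1}(F)$.

\emph{Packing dimension.} Let $\ga>\dimp X^{-1}(F)$. Cover $X^{-1}(F)\cap[0,T)$ by compact sets $E_j\subset[0,T]$, $j\ge1$, each of upper box dimension less than $\ga$. Then $F$ is covered by the countably many bounded sets
\[
F_{j,i}=\{x:L^x(E_j)>1/i\},\qquad i,j\ge1.
\]
Fix $i$ and $j$. Let $\cI$ consist of the dyadic intervals in $[0,T)$ that meet $E_j$ and have length in $(1/(2q_N),1/q_N]$. For large $N$ we have $\#\cI\le q_N^\ga$ and $\eta_N<1/i$. If $x$ lies outside
\[
\{p_N*\ell_\cI>N^{-2}\}\cup\bigcup_{k\ge N}A_k(\cI),
\]
then telescoping gives $L^x(E_j)\le\ell_\cI(x)\le\eta_N$. So the displayed set contains $F_{j,i}$. By \eqref{eq:weak}, Lemma \ref{lem:lower} and Lemma \ref{lem:cap}(b),
\[
C_{q_N}(F_{j,i})\le N^2q_N^\ga+\sum_{k\ge N}k^{-2}w(\cI)^\rho\le N^2q_N^\ga+q_N^{\rho\ga}(2+\log q_N)^\rho
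\]
for all large $N$. Monotonicity of $C_q$ on $[q_{N-1},q_N]$ gives $\ov d(F_{j,i})\le\rho^2\ga$. Hence $\dP(F)\le\rho^2\ga$, and we let $\rho\downarrow1$ and $\ga\downarrow\dimp X^{-1}(F)$.

\emph{The recurrent case.} Since $L^0_1>0$ a.s., continuity provides $\de>0$ such that
\[
\PP\Big(\inf_{|x|\le2\de}L^x_1>0\Big)\ge\frac12.
\]
A recurrent process with local times enters every interval $[y-\de,y+\de]$ at arbitrarily large times. By the strong Markov property, each such interval is a.s.\ contained in $\cR$. Countably many of them cover $\RR$.
\end{proof}

\section{Proofs of Theorems \ref{thm:iff} and \ref{thm:sharp}}

Let $N(A,\de)$ be the least number of intervals of length $\de$ that cover $A$.

\begin{lemma}\label{lem:compare}
Suppose that $1<a<\un\al$ and $b>\ov\al$. Then $X$ has jointly continuous local times. Moreover there is $c>0$ such that, for all large $q$ and all $A\subset\RR$,
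\[
c\,q^{1-1/a}N(A,q^{-1/a})\le C_q(A)\le12\,q^{1-1/b}N(A,q^{-1/b}).
\]
\end{lemma}

\begin{proof}
For $q\ge1$ we have
\begin{equation}\label{eq:fourier}
\Big|\frac1{q+\Psi(\xi)}\Big|\le\frac C{q+|\xi|^a}.
\end{equation}
Hence the resolvent has a bounded continuous density, and $X$ has local times \cite[Thm.~II.19]{Bertoin}. By \eqref{eq:basic}, $\phi^2(y)\le C|y|^{a-1}$, so \eqref{eq:entropy} holds.

For the upper bound, let $\de=q^{-1/b}$. For large $q$ and $t\le1/q$, the truncation inequality for characteristic functions gives
\[
\PP(|X_t|>\de)\le2t\Psi^*(2/\de)\le1/2.
\]
Let $I$ be an interval of length $\de$ and let $I'$ be its closed $\de$-neighborhood. For finite $S\subset I$, the strong Markov property gives
\[
\tfrac14\chi^q_S(x)\le\EE^x\int_0^\infty qe^{-qt}\mathbf 1_{I'}(X_t)\,\rd t .
\]
Integrating in $x$ yields $C_q(I)\le12q\de$. Now use subadditivity.

For the lower bound, let $\de=q^{-1/a}$ and let $S\subset A$ be finite and $\de$-separated. Let $\kappa$ be the $1$-resolvent density of the process with exponent $|\xi|^a$. It is even, bounded, integrable and nonincreasing on $[0,\infty)$. By \eqref{eq:basic} and \eqref{eq:fourier},
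\[
\sum_{x,y\in S}u^q(y-x)\le C\int\frac{|\sum_{x\in S}e^{i\xi x}|^2}{q+|\xi|^a}\,\rd\xi
=\frac{2\pi C}{q\de}\sum_{x,y\in S}\kappa\Big(\frac{y-x}\de\Big)\le\frac{C'\#S}{q\de}.
\]
So at least half of the points $x\in S$ satisfy $\sum_{y\in S}u^q(y-x)\le2C'/(q\de)$. Apply Lemma \ref{lem:cap}(a) to $q\de/(2C')$ times counting measure on these points. This gives $C_q(A)\ge q\de\,\#S/(4C')$, and we maximize over $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Insert Lemma \ref{lem:compare} into the definitions of $\dH$ and $\dP$. For nonempty $F$, this gives
\[
1-\frac1a+\frac{\dimh F}a\le\dH(F)\le1-\frac1b+\frac{\dimh F}b,
\]
and the same bounds for $\dP$ in terms of $\dimp$. Let $a\uparrow\un\al$ and $b\downarrow\ov\al$, and apply Theorem \ref{thm:main}. This proves (i), the ``if'' part of (ii), and \eqref{eq:P}.

Conversely, assume \eqref{eq:H} with $1<\al\le2$. Let $\sigma^2$ be the Gaussian coefficient of $X$ and $\nu$ its L\'evy measure, and put
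\[
v(\de)=\sigma^2+\int_{|x|\le\de}x^2\nu(\rd x),\qquad h(\de)=\de^{-2}v(\de)+\nu(|x|>\de).
\]
The function $h$ is nonincreasing.

\emph{Step 1: recurrence and a lower bound on $\Psi^*$.} By \eqref{eq:H}, $X$ hits both $1$ and $-1$ a.s. By the strong Markov property, it passes from $0$ to $1$ and back infinitely often, so it is recurrent.

The zero set has Hausdorff dimension $1-1/\al\in(0,1)$. Hence $0$ is regular for itself and $X$ is not compound Poisson. The inverse local time at $0$ is a subordinator with Laplace exponent $1/G$. The dimension of its range is $\liminf_{q\to\infty}\log(1/G(q))/\log q$; see \cite[Thm.~III.15 and Sec.~V.1]{Bertoin}. Thus $G(q)\le q^{-1+1/\al+o(1)}$. Taking $q=\Psi^*(R)$ in \eqref{eq:Glow}, we obtain
\begin{equation}\label{eq:psilow}
\Psi^*(R)\ge R^{\al-o(1)}\quad\text{as }R\to\infty.
\end{equation}

\emph{Step 2: $h(\de)\le\de^{-\al-o(1)}$ as $\de\to0$.} We use the classical concentration bound
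\begin{equation}\label{eq:conc}
\PP(|X_t|\le\de)\le C\,(th(\de))^{-1/2}.
\end{equation}
It follows from Esseen's inequality \cite{Esseen},
\[
\PP(|X_t|\le\de)\le C\de\int_{|\xi|\le1/\de}e^{-t\re\Psi(\xi)}\rd\xi.
\]
Indeed, if $\de^{-2}v(\de)\ge h(\de)/2$, use $\re\Psi(\xi)\ge\xi^2v(\de)/3$ for $|\xi|\le1/\de$. Otherwise $m=\nu(|x|>\de)\ge h(\de)/2$. Then apply Jensen's inequality to $\nu/m$ on $\{|x|>\de\}$, together with
\[
\de\int_{|\xi|\le1/\de}e^{-tm(1-\cos\xi x)}\rd\xi\le C(tm)^{-1/2},\qquad|x|>\de.
\]

Suppose that the assertion of Step 2 fails. Then there are $a>\al$ and negative powers of two $\de_k\downarrow0$ with $h(\de_k)\ge\de_k^{-a}$. Choose $\ga$ with $1-1/(4\al)<\ga<1-1/(4a)$. After passing to a subsequence, we may assume that
\[
\Pi_k\,\de_k^{a(1-\ga)}\le2^{-k},\qquad\text{where }\Pi_k=\prod_{j\le k}\de_j^{-1/4}.
\]

We test \eqref{eq:H} on a percolation set, a standard device (see \cite{Peres}). Retain each dyadic interval of length $\de_k$ in $\RR$ with probability $\de_k^{1/4}$. These choices are independent of each other, over all $k$, and of $X$. Let $F_k$ be the union of the retained intervals of generation $k$, and let $F=\bigcap_k\ov{F_k}$. Counting retained intervals shows that $\dimh F\le3/4$ a.s.

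The random measures $\la_n(\rd t)=\Pi_n\mathbf 1\{X_t\in F_1\cap\dots\cap F_n\}\rd t$ on $[0,1]$ have expected mass $1$. Since $1/2<\ga<1$, \eqref{eq:conc} gives
\[
\int_0^1t^{-\ga}\PP(|X_t|\le\de)\,\rd t\le Ch(\de)^{\ga-1}.
\]
Therefore
\begin{align*}
\EE\iint\frac{\la_n(\rd s)\la_n(\rd t)}{|t-s|^\ga}
&\le2\int_0^1t^{-\ga}\Big(1+\sum_k\Pi_k\PP(|X_t|\le\de_k)\Big)\rd t\\
&\le C+C\sum_k\Pi_k\de_k^{a(1-\ga)}<\infty,
\end{align*}
uniformly in $n$. By the Paley--Zygmund and Markov inequalities, with positive probability infinitely many $\la_n$ have mass at least $1/2$ and bounded $\ga$-energy. A weak limit of these measures is nonzero and has finite $\ga$-energy. It is carried by $\{t:X_t\in F\text{ or }X_{t-}\in F\}$. Having no atoms, it is carried by $X^{-1}(F)$. So with positive probability
\[
\dimh X^{-1}(F)\ge\ga>1-\frac1{4\al}\ge1-\frac1\al+\frac{\dimh F}\al.
\]
This contradicts \eqref{eq:H}.

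\emph{Step 3: the indices.} Since $\al>1$, Step 2 gives $\int_{\de<|x|\le1}|x|\nu(\rd x)\le\de^{1-\al-o(1)}$. The L\'evy--Khintchine formula then shows that, for $R\ge1$ and $\de\to0$,
\begin{equation}\label{eq:LK}
\Psi^*(R)\le R^2v(\de)+R\,\de^{1-\al-o(1)}.
\end{equation}
Taking $R=1/\de$ gives $\ov\al\le\al$.

Now take $R=\de^{-1-\ep}$ with $\ep>0$. By \eqref{eq:psilow}, the last term in \eqref{eq:LK} is $o(\Psi^*(R))$. Hence $v(\de)\ge R^{\al-2-o(1)}$. With $|\xi|=1/\de$, this yields
\[
\re\Psi(\xi)\ge\xi^2v(\de)/3\ge|\xi|^{\al-\ep(2-\al)-o(1)}.
\]
Letting $\ep\downarrow0$ gives $\un\al\ge\al$. As $\un\al\le\ov\al$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $V\subset\mathbb Q$ be finite with $0\in V$. Time-changing $X$ by $\sum_{y\in V}L^y$ produces an irreducible Markov chain on $V$ with symmetric jump rates, whose occupation times are the local times $L^y$. The effective resistance between $x$ and $y$ is $R(y-x)$, where $R(y)=\EE L^0_{T_y}$. By \eqref{eq:sigma}, $R\ge\phi^2/2$.

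The variable $L^0_{T_y}$ is exponential and tends to $0$ in probability as $y\to0$, so $R(y)\to0$. Being subadditive, $R$ is locally bounded.

Let $(\eta_y)_{y\in V}$ be the centered Gaussian field with $\eta_0=0$ and $\EE(\eta_x-\eta_y)^2=R(y-x)$. Let $\tau(t)=\inf\{s:L^0_s\ge t\}$. The theorem of Lupu \cite{Lupu} and Zhai \cite[Thm.~3.1]{Zhai} states that
\[
\Big(\sqrt{2L^y_{\tau(t)}}\Big)_{y\in V}\quad\text{is stochastically dominated by}\quad\big((\eta_y+\sqrt{2t})^+\big)_{y\in V}.
\]
Hence, for every bounded open interval $J$,
\begin{equation}\label{eq:zhai}
\PP\big(L^y_{\tau(t)}=0\text{ for some }y\in J\cap\mathbb Q\big)\ge\PP\Big(\min_{y\in V\cap J}\eta_y\le-\sqrt{2t}\Big).
\end{equation}

Let $\zeta$ be the stationary Gaussian process with covariance $u^1$, so that $\EE(\zeta_x-\zeta_y)^2=\phi^2(x-y)$. Since \eqref{eq:entropy} fails, Fernique's theorem gives $\EE\sup_{J\cap\mathbb Q}\zeta=\infty$. The Sudakov--Fernique inequality then gives $\EE\min_{V\cap J}\eta\to-\infty$ as $V\uparrow\mathbb Q$; see \cite{MR} for both results. The variances of $\eta$ on $J$ stay bounded. By Gaussian concentration, the right side of \eqref{eq:zhai} therefore tends to $1$.

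For fixed $y$, regularity and quasi-left continuity show that a.s.\ $L^y_{\tau(t)}=0$ implies $y\notin\ov{X([0,s])}$ for all $s<\tau(t)$. Also $\tau(t)\to\infty$ as $t\to\infty$. Taking all rational intervals $J$ and all integers $t$, we conclude that a.s.\ every set $\ov{X([0,n])}$ is nowhere dense.

The complement $F$ of the union of these sets is a dense $G_\de$ set, and $X^{-1}(F)=\emptyset$. If $F\subset\bigcup_jF_j$, then by Baire's theorem some $\ov{F_j}$ contains an interval. By Lemma \ref{lem:cap}(c), $\ov d(F_j)=1$ for that $j$. Hence $\dP(F)=1$.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item[(i)] It was conjectured in \cite{SXY} that \eqref{eq:H} and \eqref{eq:P} also hold for the symmetric Cauchy process, with $\al=1$; see also \cite[Rem.~1.6]{PXY}. As stated, both are false for a simple reason. Points are polar, so the range is Lebesgue null. Its complement is a Borel set of dimension one with empty inverse image. For Borel subsets $F$ of the range, the formula $\dimh X^{-1}(F)=\dimh F$ does hold uniformly. This follows at once from the theorem of Hawkes and Pruitt \cite{HP}, because $X(X^{-1}(F))=F$.

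\item[(ii)] Theorem \ref{thm:sharp} relies on reversibility. We have not proved that continuity of the local times is necessary in Theorem \ref{thm:main} for non-symmetric recurrent processes. This does not affect Theorem \ref{thm:iff}(ii), which is an equivalence among all real-valued L\'evy processes.

\item[(iii)] Lemma \ref{lem:upper} loses only a constant factor, whereas Lemma \ref{lem:lower} loses an arbitrarily small power. A sharper form of the latter might lead to uniform results for Hausdorff measures of inverse images.
\end{itemize}

\end{document}
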